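\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Ug}{\mathrm{U}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bo}{\mathbf{1}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{Flandrin's inequality for complete Reinhardt domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a subset of the phase space $\C^{n_1}\times\dots\times\C^{n_m}$ which is invariant under $\Ug_{n_1}\times\dots\times\Ug_{n_m}$ and stable under shrinking each of the $m$ components. We prove that if $m\leq 2$, then the integral over $K$ of the Wigner distribution of a unit vector lies between $-1$ and $1$. Hence Flandrin's conjecture, which is false in general, holds for all convex Reinhardt domains in $\C^2$. The proof needs neither convexity nor regularity of the boundary. The condition $m\leq 2$ is optimal: for $m\geq 3$ the supremum of these integrals, over the sets $K$ contained in the ball of radius $R$, has exact order $R^{m-2}$.
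\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Let $\R^{2n}=\C^n$ be the phase space, with points $z=x+i\xi$. The Wigner distribution of two Schwartz functions $u,v\in\Ss(\R^n)$ is
\[
W(u,v)(z)=\int_{\R^n}e^{-2\pi i y\cdot\xi}\,u\big(x+\tfrac y2\big)\,\overline{v\big(x-\tfrac y2\big)}\,dy\,.
\]
The function $W(u,u)$ is real and has total integral $\|u\|^2$. It usually changes sign, so its integral over a subset may exceed $\|u\|^2$. We say that a measurable set $K\subseteq\C^n$ satisfies \emph{Flandrin's inequality} if
\begin{equation}\label{flandrin}
\int_K W(u,u)(z)\,dz\leq\|u\|^2\qquad(u\in\Ss(\R^n))\,.
\end{equation}

Flandrin \cite{Fla88} obtained \eqref{flandrin} for discs, see also \cite{BDW99}, and conjectured it for all convex sets. Lieb and Ostrover \cite{LO10} proved it for Euclidean balls in every dimension, and showed that the Gaussian is the maximizer. The conjecture was disproved by Delourme, Duyckaerts and Lerner \cite{DDL20}: the inequality fails for a square, and for some planar $\ell^p$ balls with $p$ large. Recently Trapasso \cite{Tra26} proved that all convex sets in the plane satisfy \eqref{flandrin} up to an absolute multiplicative constant.

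This leaves the problem of deciding which sets satisfy \eqref{flandrin} itself. It is surveyed in Lerner's memoir \cite{Ler24}. Apart from sets of small volume, the examples we know of in the literature are of linear or quadratic nature. They are the sets defined by Poisson commuting linear forms, the balls and the regions bounded by parabolas, together with their products, limits and affine symplectic images. Even the case of an anisotropic ellipsoid appears in the memoir as a conjecture, \cite[Conjecture 8.1.1]{Ler24}.

Balls, polydiscs and ellipsoids in normal form are all complete Reinhardt domains, and we study the problem in this class. More generally, we fix a decomposition $\C^n=\C^{n_1}\times\dots\times\C^{n_m}$ and consider the sets $K$ such that
\begin{equation}\label{complete}
(z_1,\dots,z_m)\in K\ \text{ and }\ |z_j'|\leq|z_j|\ \text{ for all } j
\quad\Longrightarrow\quad(z_1',\dots,z_m')\in K\,.
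\end{equation}
We show that \emph{all these sets satisfy Flandrin's inequality if and only if $m\leq 2$}. In particular, Flandrin's conjecture is true for every convex set invariant under $\Ug_{n_1}\times\Ug_{n_2}$, whatever its size and shape. For $m\geq 3$ we determine the exact order of magnitude of the failure.

The Weyl symbols of the isotypic projections for the symmetry group reduce the question to integrals of products of Laguerre functions $w_k$ over lower sets in $[0,\infty)^m$. For a product of balls these integrals factorize. For a general lower set they do not, and the boundary may follow the oscillations of the integrand. Absolute values give no uniform bound, because the $\mathrm{L}^1$ norm of $w_k$ is of order $\sqrt k$. Our main estimate is
\begin{equation}\label{key-intro}
A(t)^2+2A(t)V(t)<1\,,\qquad A(t)=\max_{0\leq s\leq t}\Big|\int_0^sw_k\Big|\,,\quad V(t)=\int_t^\infty|w_k|\,.
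\end{equation}
Thus the primitive of $w_k$ stays small for as long as its remaining variation is large. This is enough to control two variables.

Section \ref{sec:notation} fixes the notation, and section \ref{sec:symbols} diagonalizes the operators we need. The results are stated in section \ref{sec:main}. In section \ref{sec:lower} we bound an integral over a planar lower set by functions of one variable, and in section \ref{sec:primitives} we prove \eqref{key-intro}. The two theorems are proved in sections \ref{sec:proof1} and \ref{sec:proof2}. Two appendices contain the estimates for Laguerre functions used on the way.

\section{\bf Notation and preliminaries}\label{sec:notation}

We refer to \cite[Chapters 1, 2 and 4]{Fol89} for the facts about the Weyl calculus recalled here. The operator $\Op(a)$ with Weyl symbol $a\in\Ss'(\C^n)$ is defined by
\[
\langle\Op(a)u,v\rangle=\int_{\C^n}a(z)\,W(u,v)(z)\,dz\qquad(u,v\in\Ss(\R^n))\,.
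\]
It is a Hilbert--Schmidt operator if $a\in\mathrm{L}^2(\C^n)$. The orthogonal projection onto the line spanned by a unit vector $u$ has Weyl symbol $W(u,u)$. We write $\one_K$ for the indicator function of $K$ and set
\[
\Lambda(K)=\sup\Big\{\int_KW(u,u)(z)\,dz;\ u\in\Ss(\R^n),\ \|u\|=1\Big\}\,.
\]
Hence \eqref{flandrin} says that $\Lambda(K)\leq1$.

Let $\omega$ be the Weil representation of the metaplectic group on $\mathrm{L}^2(\R^n)$. If $\tilde g$ lies over the symplectic map $g$, then
\begin{equation}\label{covariance}
W(\omega(\tilde g)u,\omega(\tilde g)v)=W(u,v)\circ g^{-1}\,.
\end{equation}
There is a similar formula for translations. Therefore $\Lambda(K)$ is invariant under affine symplectic maps.

Fix positive integers $\bn=(n_1,\dots,n_m)$ with sum $n$. Let
\[
\G=\Ug_{n_1}\times\dots\times\Ug_{n_m}\,,\qquad
\tau(z)=(2\pi|z_1|^2,\dots,2\pi|z_m|^2)\qquad(z_j\in\C^{n_j})\,.
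\]
Let $h_0(x)=2^{1/4}e^{-\pi x^2},h_1,h_2,\dots$ be the normalized Hermite functions. For an $m$-tuple $\bk=(k_1,\dots,k_m)$ of nonnegative integers, let $\Hc_\bk$ be the span of the tensor products of Hermite functions which have total degree $k_j$ in the $j$-th group of variables, for each $j$. The spaces $\Hc_\bk$ are irreducible and mutually inequivalent under the preimage $\widetilde\G$ of $\G$ in the metaplectic group. Their orthogonal sum is $\mathrm{L}^2(\R^n)$.

A subset $\Omega\subseteq[0,\infty)^m$ is a \emph{lower set} if $t\in\Omega$ and $0\leq s_j\leq t_j$ for all $j$ imply $s\in\Omega$. We call $K\subseteq\C^n$ a \emph{complete $\G$-set} if it satisfies \eqref{complete}, that is, if $K=\tau^{-1}(\Omega)$ for a lower set $\Omega$. When all $n_j=1$, the open complete $\G$-sets are the complete Reinhardt domains. Every convex $\G$-invariant set is a complete $\G$-set, because the point $z'$ in \eqref{complete} lies in the convex hull of the orbit of $z$.

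Inside the open orthant, a line parallel to $(1,\dots,1)$ meets the boundary of a lower set at most once. So this boundary has measure zero. The closure of a lower set is a lower set, and passing to it changes $K$ by a null set. We shall therefore take our lower sets to be closed.

Finally, let $\gamma_0$ be the Dirac measure at $0$ and let
\[
d\gamma_d(t)=\frac{t^{d-1}}{(d-1)!}\,e^{-t}\,dt\qquad(d\geq1,\ t\geq0)\,.
\]
Then $\gamma_d$ is the $d$-th convolution power of $\gamma_1$. We shall use the probability measures
\[
\gamma_\bn=\gamma_{n_1}\otimes\dots\otimes\gamma_{n_m}\quad\text{and}\quad
\gamma_{\bn-\bo}=\gamma_{n_1-1}\otimes\dots\otimes\gamma_{n_m-1}\,.
\]

\section{\bf The isotypic projections and the eigenvalues}\label{sec:symbols}

The content of this section is classical. Let $L_k$ be the Laguerre polynomial of degree $k$, with $L_k(0)=1$, and set
\[
w_k(t)=(-1)^kL_k(2t)\,e^{-t}\qquad(t\geq0)\,.
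\]
Suppose first that $n=1$, and let $P_k$ be the projection onto $\C h_k$. By Mehler's formula, \cite[Chapter 2]{Ler24}, for $|q|<1$ the Weyl symbol of $\sum_kq^kP_k$ is a Gaussian whose exponent is the Cayley transform of $q$, namely
\[
\frac{2}{1+q}\exp\Big(-\frac{1-q}{1+q}\,t\Big)=2\sum_{k\geq0}q^kw_k(t)\qquad(t=2\pi|z|^2)\,.
\]
The equality is the generating function of the Laguerre polynomials. Averaging against $q^{-k}$ over a circle centered at $0$, we get $W(h_k,h_k)(z)=2w_k(2\pi|z|^2)$. (This way of obtaining the symbol of an isotypic projection from a character and the Cayley transform is developed for all dual pairs with a compact member in \cite{MPP21}.) Hence
\begin{equation}\label{pushforward}
\text{the image of $W(h_k,h_k)(z)\,dz$ under $z\mapsto2\pi|z|^2$ is $w_k(t)\,dt$}\,.
\end{equation}
From \eqref{pushforward} and the orthonormality of the $L_k$ we have
\begin{equation}\label{norms}
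\int_0^\infty w_k(t)\,dt=1\,,\qquad\int_0^\infty w_k(t)^2\,dt=\frac12\,.
\end{equation}
Laguerre's differential equation takes the form
\begin{equation}\label{ode}
(tw_k')'+(E-t)w_k=0\,,\qquad\text{where }E=2k+1\,.
\end{equation}

We now return to a general $\bn$.

\begin{lem}\label{lem:eigenvalues}
Let $F$ be a bounded Borel function on $[0,\infty)^m$. Then $\Op(F\circ\tau)$ acts on $\Hc_\bk$ by the scalar
\begin{equation}\label{eigenvalue}
\lambda_\bk(F)=\int\Big(\int_{[0,\infty)^m}F(s+t)\prod_{j=1}^mw_{k_j}(t_j)\,dt\Big)\,d\gamma_{\bn-\bo}(s)\,.
\end{equation}
If $K=\tau^{-1}(\Omega)$, then $\Lambda(K)=\sup_\bk\lambda_\bk(\one_\Omega)$ and $\|\Op(\one_K)\|=\sup_\bk|\lambda_\bk(\one_\Omega)|$.
\end{lem}

\begin{proof}
By \eqref{covariance}, the form $\langle\Op(F\circ\tau)u,v\rangle$ is $\widetilde\G$-invariant. Schur's lemma shows that distinct spaces $\Hc_\bk$ are orthogonal for this form, and that on each of them it is a multiple of the inner product. We find the multiple by evaluating the form at
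\[
u=v=\bigotimes_{j=1}^m\big(h_{k_j}\otimes h_0^{\otimes(n_j-1)}\big)\,.
\]
The Wigner distribution of a tensor product is the product of the Wigner distributions, and $w_0(t)\,dt=d\gamma_1(t)$. So \eqref{eigenvalue} follows from \eqref{pushforward}. The last statement holds because the Hermite expansion of a Schwartz function converges in $\Ss(\R^n)$.
\end{proof}

\section{\bf Main results}\label{sec:main}

\begin{thm}\label{thm:two}
Suppose $m\leq2$, and let $K=\tau^{-1}(\Omega)$ be a complete $\G$-set. Then
\begin{equation}\label{main-bound}
\|\Op(\one_K)\|\leq\gamma_{\bn-\bo}(\Omega)\leq1\,.
\end{equation}
In particular,
\[
\Big|\int_KW(u,v)(z)\,dz\Big|\leq\|u\|\,\|v\|\qquad(u,v\in\Ss(\R^n))\,.
\]
If $K$ is bounded, then $\|\Op(\one_K)\|<1$.
\end{thm}

\begin{thm}\label{thm:three}
Suppose $m\geq3$. There are positive constants $c$ and $R_0$, depending only on $\bn$, such that for $R\geq R_0$
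\begin{equation}\label{growth}
c\,R^{m-2}\leq\sup_K\Lambda(K)\leq\sup_K\|\Op(\one_K)\|\leq(\sqrt\pi\,R)^{m-2}\,,
\end{equation}
where $K$ runs over the complete $\G$-sets contained in $\{|z|\leq R\}$. If $m\geq5$, the supremum of $\Lambda(K)$ over the convex sets among them is at least $c\,R^{m-4}$.
\end{thm}

These theorems are proved in sections \ref{sec:proof1} and \ref{sec:proof2}. The last statement agrees with the heuristic prediction in \cite{Tra26} that $\Lambda$ is unbounded on the convex sets in high dimension. We derive three consequences of Theorem \ref{thm:two}.

\begin{cor}\label{cor:convex}
Flandrin's inequality holds for the following sets and for their affine symplectic images:
\begin{enumerate}
\item every convex set invariant under $\Ug_{n_1}\times\Ug_{n_2}$;
\item every complete Reinhardt domain in $\C^2$;
\item the complex $\ell^p$ balls $B_p(r)=\{(z_1,z_2)\in\C^2;\ |z_1|^p+|z_2|^p\leq r^p\}$, for all $p>0$ and $r>0$.
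\end{enumerate}
Moreover, $\Lambda(B_p(r))<1$, and $\Lambda(B_p(r))\to1$ as $r\to\infty$.
\end{cor}

\begin{proof}
All these are complete $\G$-sets with $m=2$. The limit follows by testing on a fixed unit vector.
\end{proof}

Case (1) includes all ellipsoids in $\R^4$, by Williamson's normal form. Case (3) should be compared with the real $\ell^p$ balls of \cite{DDL20}, for which the inequality can fail.

\begin{cor}\label{cor:monotone}
Suppose $m\leq2$. Let $F$ be a polynomially bounded Borel function on $[0,\infty)^m$ which is nondecreasing in each variable. Then
\[
\langle\Op(F\circ\tau)u,u\rangle\geq F(0)\,\|u\|^2\qquad(u\in\Ss(\R^n))\,.
\]
\end{cor}

\begin{proof}
We have $F-F(0)=\int_{F(0)}^\infty(1-\one_{\{F\leq r\}})\,dr$, and each set $\{F\leq r\}$ is a lower set. Apply Fubini's theorem and Theorem \ref{thm:two}.
\end{proof}

The first inequality in \eqref{main-bound} shows that in high dimension the Gaussian is almost extremal, uniformly in $K$.

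\begin{cor}\label{cor:gaussian}
Suppose $m=2$ and $n_1,n_2\geq2$. Let $u_0=h_0^{\otimes n}$. Then, for every complete $\G$-set $K$,
\[
0\leq\Lambda(K)-\int_KW(u_0,u_0)(z)\,dz\leq\frac1{\sqrt{2\pi(n_1-1)}}+\frac1{\sqrt{2\pi(n_2-1)}}\,.
\]
\end{cor}

\begin{proof}
The integral equals $\gamma_\bn(\Omega)$. For $d\geq2$, Stirling's inequality gives
\[
\gamma_{d-1}([0,t])-\gamma_d([0,t])=\frac{t^{d-1}e^{-t}}{(d-1)!}\leq\frac1{\sqrt{2\pi(d-1)}}\,.
\]
We bound $\gamma_{\bn-\bo}(\Omega)-\gamma_\bn(\Omega)$ by applying this to the sections of $\Omega$, one variable at a time. Then we use \eqref{main-bound}.
\end{proof}

\begin{rem}
Two questions are not answered here. We do not prove that the Gaussian is an exact maximizer when $m=2$, as it is for $m=1$ by \cite{LO10}. Also, we do not know whether the \emph{convex} $\G$-invariant sets satisfy \eqref{flandrin} when $m=3$ or $m=4$.
\end{rem}

\section{\bf The integral over a lower set in terms of functions of one variable}\label{sec:lower}

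For $f\in\mathrm{L}^1(0,\infty)$ and $t\geq0$, define
\begin{equation}\label{AV}
A_f(t)=\max_{0\leq s\leq t}\Big|\int_0^sf(r)\,dr\Big|\,,\qquad V_f(t)=\int_t^\infty|f(r)|\,dr\,.
\end{equation}
The function $A_f$ is continuous and $A_f(0)=0$. As in Dirichlet's hyperbola method, we cut a lower set into a rectangle and two arms.

\begin{lem}\label{lem:cut}
Let $f,g\in\mathrm{L}^1(0,\infty)$ and let $\Omega\subseteq[0,\infty)^2$ be a bounded lower set. Then there are $s,t\geq0$ such that
\begin{multline*}
\Big|\int_\Omega f(x)g(y)\,dx\,dy\Big|\\
\leq\frac12\big(A_f(s)^2+2A_f(s)V_f(s)\big)+\frac12\big(A_g(t)^2+2A_g(t)V_g(t)\big)\,.
\end{multline*}
\end{lem}

\begin{proof}
For $b\in\R$ let $b^\pm=\max(\pm b,0)$, and set
\[
\rho(b)=\sup\{r\geq0;\ (b^++r,\,b^-+r)\in\Omega\}\,,
\]
with $\sup\emptyset=0$. If $(b^++r,b^-+r)\in\Omega$ and $r\geq d=|b-b_1|$, then $(b_1^++r-d,\,b_1^-+r-d)\in\Omega$. Hence $|\rho(b)-\rho(b_1)|\leq|b-b_1|$. Since $\Omega$ is bounded, $\rho(b)=0$ for large $|b|$. Therefore the continuous function
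\[
b\mapsto A_f(b^++\rho(b))-A_g(b^-+\rho(b))
\]
is nonnegative for large positive $b$ and nonpositive for large negative $b$. Choose a zero $b$ of this function, and put
\[
s=b^++\rho(b)\,,\qquad t=b^-+\rho(b)\,,\qquad\alpha=A_f(s)=A_g(t)\,.
\]

By the definition of $\rho$, the lower set $\Omega$ contains $[0,s)\times[0,t)$ and does not meet $(s,\infty)\times(t,\infty)$. So, up to a null set, $\Omega$ is the disjoint union of
\[
[0,s)\times[0,t)\,,\qquad\Omega\cap\{x>s\}\,,\qquad\Omega\cap\{y>t\}\,.
\]
The integral over the rectangle has absolute value at most $\alpha^2$. For $x>s$, the section $\{y;\ (x,y)\in\Omega\}$ is either empty or an interval $[0,y_x]$ with $y_x\leq t$. The integral of $g$ over it has absolute value at most $A_g(t)=\alpha$. Hence the second set contributes at most $\alpha V_f(s)$. In the same way, the third contributes at most $\alpha V_g(t)$. The sum of these three bounds is the right-hand side of the stated inequality.
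\end{proof}

\section{\bf The primitives of the Laguerre functions}\label{sec:primitives}

Fix $k\geq0$. We write
\[
w=w_k\,,\qquad X(t)=\int_0^tw(r)\,dr\,,\qquad A=A_w\,,\qquad V=V_w\,.
\]
Let $\zeta_1>\zeta_2>\dots>\zeta_k>0$ be the zeros of $w$, numbered from the largest one. They are smaller than $E=2k+1$, by Lemma \ref{lem:zeros}. The point of the next lemma is that its bound does not depend on $k$.

\begin{lem}\label{lem:amplitude}
For $1\leq i\leq k$, we have $A(\zeta_i)<\dfrac1{3\sqrt i}$.
\end{lem}

\begin{proof}
If $k=1$, then $\zeta_1=\frac12$ and $X(t)=1-(1+2t)e^{-t}$. Thus $A(\zeta_1)=2e^{-1/2}-1<\frac13$.

Suppose $k\geq2$, and let $M=A(\zeta_i)$. The maximum of $|X|$ on $[0,\zeta_i]$ is attained at a zero of $X'=w$, say at $\zeta=\zeta_j$ with $j\geq i$. On $[0,E)$ set
\[
p(t)=\frac1{E-t}\,,\qquad\eta(t)=(tp'(t))'=\frac{E+t}{(E-t)^3}\,.
\]
The function $\eta$ is positive and increasing. By \eqref{ode},
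\[
\big(t(wp'-w'p)\big)'=(1+\eta)\,w\,.
\]
We integrate over $[0,\zeta]$, and then integrate by parts on the right. This gives
\[
-\frac{\zeta w'(\zeta)}{E-\zeta}=(1+\eta(\zeta))X(\zeta)-\int_0^\zeta\eta'(t)X(t)\,dt\,.
\]
Since $|X|\leq M=|X(\zeta)|$ on $[0,\zeta]$, the right-hand side has absolute value at least $(1+\eta(0))M$. Therefore
\begin{equation}\label{M-bound}
M^2\leq\frac{(\zeta w'(\zeta))^2}{(E-\zeta)^2}=\frac{H(\zeta_j)}{\kappa_j}\,,
\qquad\text{where }\kappa_j=\frac{(E-\zeta_j)^{3/2}}{\zeta_j^{1/2}}
\end{equation}
and $H$ is the function defined in \eqref{H}.

By Lemma \ref{lem:zeros}, $\kappa_j>\frac72j$ and $E/\zeta_1\leq(2k+1)/(k-\frac12)\leq\frac{10}3$. Hence the function $\delta$ in \eqref{delta} satisfies
\[
\delta(\zeta_1)=\frac{(E/\zeta_1)^2+4}{16\,\kappa_1^2}\leq\frac{100/9+4}{196}<0.08\,.
\]
Lemma \ref{lem:H} shows that $\zeta_j>1/E$ and that $H(\zeta_j)\leq0.35\cdot1.08$. Now \eqref{M-bound} yields $M^2\leq0.108/j<1/(9i)$.
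\end{proof}

\begin{pro}\label{pro:key}
For every $k\geq0$ and every $t\geq0$,
\[
A(t)^2+2A(t)V(t)<1\,.
\]
\end{pro}

\begin{proof}
Set
\[
c_i=\frac1{3\sqrt i}\quad(i\geq1)\,,\qquad B_i=1+2\sum_{j=1}^ic_j\quad(i\geq0)\,.
\]
We first check that
\begin{equation}\label{numerical}
3c_i^2+2c_iB_{i-1}\leq1\qquad(i\geq1)\,.
\end{equation}
For $i=1$ this is an equality. For $i\geq2$, the convexity of $x^{-1/2}$ gives
\[
\sum_{j=1}^{i-1}\frac1{\sqrt j}\leq\int_{1/2}^{i-1/2}\frac{dx}{\sqrt x}\leq2\sqrt i-\frac1{2\sqrt i}-\sqrt2\,.
\]
So nine times the left-hand side of \eqref{numerical} is at most
\[
8+\frac{6-4\sqrt2}{\sqrt i}+\frac1i<9\,.
\]

Put $\zeta_0=\infty$ and $\zeta_{k+1}=0$. By \eqref{norms}, $X(\zeta_0)=1$. The function $X$ is monotone between consecutive points $\zeta_i$. By Lemma \ref{lem:amplitude}, $|X(\zeta_i)|\leq A(\zeta_i)<c_i$ for $1\leq i\leq k+1$, the case $i=k+1$ being trivial. Hence
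\begin{equation}\label{V-bound}
V(\zeta_i)=\sum_{j=1}^i|X(\zeta_{j-1})-X(\zeta_j)|\leq c_i+B_{i-1}\qquad(1\leq i\leq k+1)\,.
\end{equation}

Let $\zeta_{i+1}\leq t<\zeta_i$, where $0\leq i\leq k$. Then $A(t)=\max(A(\zeta_{i+1}),|X(t)|)$.

Suppose first that $A(t)=A(\zeta_{i+1})$. Then $A(t)<c_{i+1}$, and $V(t)\leq c_{i+1}+B_i$ by \eqref{V-bound}. Thus
\[
A(t)^2+2A(t)V(t)<3c_{i+1}^2+2c_{i+1}B_i\leq1\,.
\]

Suppose now that $A(t)=|X(t)|>A(\zeta_{i+1})$. Then $X(t)$ has the sign of $X'$ on $(\zeta_{i+1},\zeta_i)$, so $|X|$ increases from $t$ to $\zeta_i$. If $i=0$, this gives $V(t)=1-A(t)$, and
\[
A(t)^2+2A(t)V(t)=1-V(t)^2<1\,.
\]
If $i\geq1$, it gives $A(t)<c_i$ and, by \eqref{V-bound},
\[
V(t)=|X(\zeta_i)|-A(t)+V(\zeta_i)\leq B_i-A(t)\,.
\]
The function $a\mapsto2aB_i-a^2$ is increasing on $[0,B_i]$. Therefore
\[
A(t)^2+2A(t)V(t)\leq2A(t)B_i-A(t)^2<2c_iB_i-c_i^2=3c_i^2+2c_iB_{i-1}\leq1\,.\qedhere
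\]
\end{proof}

\section{\bf Proof of Theorem \ref{thm:two}}\label{sec:proof1}

\begin{pro}\label{pro:two}
Let $\Omega\subseteq[0,\infty)^2$ be a lower set. Then
\[
\Big|\int_\Omega w_k(x)\,w_l(y)\,dx\,dy\Big|\leq1\qquad(k,l\geq0)\,.
\]
The inequality is strict if $\Omega$ is bounded.
\end{pro}

\begin{proof}
For a bounded $\Omega$, combine Lemma \ref{lem:cut} with Proposition \ref{pro:key}. In general, apply this to $\Omega\cap[0,T]^2$ and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
For $s\in[0,\infty)^m$ let
\[
\Omega^s=\{t\in[0,\infty)^m;\ s+t\in\Omega\}\,.
\]
This is a lower set contained in $\Omega$, and it is empty unless $s\in\Omega$. By \eqref{eigenvalue},
\begin{equation}\label{average}
\lambda_\bk(\one_\Omega)=\int_\Omega\Big(\int_{\Omega^s}\prod_{j=1}^mw_{k_j}(t_j)\,dt\Big)\,d\gamma_{\bn-\bo}(s)\,.
\end{equation}
The inner integral has absolute value at most $1$, and less than $1$ if $\Omega$ is bounded. For $m=2$ this is Proposition \ref{pro:two}. For $m=1$ it follows from $A(t)<1$, which is a consequence of Proposition \ref{pro:key}. Lemma \ref{lem:eigenvalues} now gives \eqref{main-bound}.

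If $K$ is bounded, then $\Op(\one_K)$ is compact and self-adjoint, and all its eigenvalues lie in $(-1,1)$. So its norm is less than $1$.
\end{proof}

\section{\bf Proof of Theorem \ref{thm:three}}\label{sec:proof2}

We begin with the upper bound. Formula \eqref{average} holds for every $m$. If $K\subseteq\{|z|\leq R\}$, then $\Omega^s\subseteq[0,2\pi R^2]^m$. When $t_3,\dots,t_m$ are fixed, the corresponding section of $\Omega^s$ is a planar lower set. By Proposition \ref{pro:two}, the Cauchy--Schwarz inequality and \eqref{norms},
\[
|\lambda_\bk(\one_\Omega)|\leq\prod_{j=3}^m\int_0^{2\pi R^2}|w_{k_j}(t)|\,dt\leq(\sqrt\pi\,R)^{m-2}\,.
\]

For the lower bounds we put ripples on a sphere, in phase with the Laguerre functions. The constants $a_1,a_2,C_1,C_2$ below are positive and depend only on $\bn$. Let $k$ be large, let $\bk=(k,\dots,k)$, and let $\chi_k$ be as in Lemma \ref{lem:bulk}. Set
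\[
\varphi=k^{1/2}\chi_kw_k\,,\qquad\psi(t)=\prod_{j=1}^m\big((1-\partial)^{n_j-1}\varphi\big)(t_j)\,,
\]
where $\partial$ denotes the derivative. The function $\psi$ is supported in $[k/2,k]^m$. By Lemma \ref{lem:bulk}, $\psi$ and its derivatives of order at most $2$ are bounded by a constant $C_1$.

For every $\phi\in C_c^\infty(\R)$,
\[
\int_0^\infty\big((1-\partial)\phi\big)(t+s)\,e^{-s}\,ds=\phi(t)\,.
\]
Applying this $n_j-1$ times in the $j$-th variable, we obtain from \eqref{eigenvalue} and Lemma \ref{lem:bulk} that
\begin{equation}\label{psi-eigenvalue}
\lambda_\bk(\psi)=\Big(\int_0^\infty\varphi\,w_k\,dt\Big)^m\geq a_1k^{m/2}\,.
\end{equation}

Let $0<\varepsilon\leq1/(2C_1)$. Consider the following subsets of $[0,\infty)^m$:
\[
\Delta_T=\{t_1+\dots+t_m\leq T\}\,,\qquad\Omega_T=\{t_1+\dots+t_m-\varepsilon\psi(t)\leq T\}\,.
\]
The function defining $\Omega_T$ is increasing in each variable, so $\Omega_T$ is a lower set. Since $|\varepsilon\psi|\leq\frac12$, the two sets coincide unless $0\leq T\leq mk+1$. Hence
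\[
\int_0^{mk+1}\big(\one_{\Omega_T}(t)-\one_{\Delta_T}(t)\big)\,dT=\varepsilon\psi(t)\,.
\]
By Fubini's theorem and \eqref{psi-eigenvalue},
\[
\int_0^{mk+1}\big(\lambda_\bk(\one_{\Omega_T})-\lambda_\bk(\one_{\Delta_T})\big)\,dT\geq a_1\varepsilon k^{m/2}\,.
\]
The set $\tau^{-1}(\Delta_T)$ is a ball. So $|\lambda_\bk(\one_{\Delta_T})|\leq1$, by Theorem \ref{thm:two} for the group $\Ug_n$. Consequently there is $T\in[0,mk+1]$ such that $K=\tau^{-1}(\Omega_T)$ satisfies
\begin{equation}\label{lower-bound}
\Lambda(K)\geq a_2\,\varepsilon\,k^{m/2-1}-1\,,\qquad K\subseteq\{2\pi|z|^2\leq mk+2\}\,.
\end{equation}
Given a large $R$, let $k$ be the integer part of $(2\pi R^2-2)/m$. With $\varepsilon=1/(2C_1)$, \eqref{lower-bound} gives the lower bound in \eqref{growth}.

Finally, suppose $m\geq5$. We have $2\pi|z|^2\leq mk$ on the support of $\psi\circ\tau$. So the Hessian of $\psi\circ\tau$ has norm at most $C_2k$. Take $\varepsilon=1/(C_2k)$, which is admissible for large $k$. Then the function $2\pi|z|^2-\varepsilon\psi(\tau(z))$ is convex, and so is its sublevel set $K$. By \eqref{lower-bound}, $\Lambda(K)\geq(a_2/C_2)\,k^{m/2-2}-1$. This proves the last statement of the theorem.\qed

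\appendix
\numberwithin{equation}{section}

\section{\bf The zeros of $w_k$}

We compare the zeros of $w_k$ with those of the Airy function. This is a classical method for Laguerre polynomials, see \cite[\S 6.32]{Sze75}.

\begin{alem}\label{lem:zeros}
Let $\zeta_1>\dots>\zeta_k$ be the zeros of $w_k$, and let $E=2k+1$. Then $k-\frac12\leq\zeta_1<E$ and
\[
\frac{(E-\zeta_i)^{3/2}}{\zeta_i^{1/2}}>\frac72\,i\qquad(1\leq i\leq k)\,.
\]
\end{alem}

\begin{proof}
The polynomial $L_k(x)$ is a multiple of
\[
x^k-k^2x^{k-1}+\tfrac12k^2(k-1)^2x^{k-2}-\cdots\,.
\]
So its zeros, which are positive, have sum $k^2$, and their squares have sum $k^2(2k-1)$. Hence the largest zero $2\zeta_1$ is at least $2k-1$.

Let $\zeta=\zeta_i$ and $\zeta_0=\infty$. The functions $w_k\one_{(\zeta_j,\zeta_{j-1})}$, where $1\leq j\leq i$, span a space of dimension $i$. By \eqref{ode} and an integration by parts, each real function $f$ in this space satisfies
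\[
\int_\zeta^\infty(\zeta f'^2+tf^2)\,dt\leq\int_\zeta^\infty(tf'^2+tf^2)\,dt=E\int_\zeta^\infty f^2\,dt\,.
\]
Let $-\alpha_1>-\alpha_2>\cdots$ be the zeros of the Airy function $\Ai$. The operator $-\zeta\partial^2+t$ on $(\zeta,\infty)$, with the Dirichlet condition at $\zeta$, has the eigenvalues $\zeta+\zeta^{1/3}\alpha_j$. By the min-max principle, $\zeta+\zeta^{1/3}\alpha_i\leq E$. Thus $\zeta<E$ and $(E-\zeta)^{3/2}\zeta^{-1/2}\geq\alpha_i^{3/2}$.

As a function of $\theta=\frac23s^{3/2}$, the product $Y=s^{1/4}\Ai(-s)$ satisfies
\[
Y''+\Big(1+\frac5{36\,\theta^2}\Big)Y=0\,.
\]
By Sturm's comparison theorem, its consecutive zeros are less than $\pi$ apart. So the sequence $\frac23\alpha_j^{3/2}-\pi(j-\frac14)$ is decreasing. It tends to $0$ by \cite[\S 9.9(iv)]{DLMF}, hence it is positive. Therefore
\[
\alpha_i^{3/2}>\frac{3\pi}2\Big(i-\frac14\Big)\geq\frac{9\pi}8\,i>\frac72\,i\,.\qedhere
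\]
\end{proof}

\section{\bf A Sonin function for $w_k$}

Throughout this appendix $k\geq2$, $w=w_k$ and $E=2k+1$. We apply Sonin's monotonicity argument, \cite[\S 7.31]{Sze75}, to the Liouville normal form of \eqref{ode}. For $0<t<E$, set
\begin{equation}\label{delta}
Q=t(E-t)\,,\qquad\beta=\frac{E-2t}{4(E-t)}\,,\qquad\delta=\frac{E^2+4t^2}{16\,t(E-t)^3}
\end{equation}
and
\begin{equation}\label{H}
H=Q^{-1/2}(tw'+\beta w)^2+(1+\delta)\,Q^{1/2}w^2\,.
\end{equation}
The zeros of $w$ are simple, so $H>0$.

\begin{alem}\label{lem:H}
The function $w$ has no zero in $[0,1/E]$, and
\[
0.04\leq H(t)\leq0.35\,(1+\delta(t'))\qquad(1/E\leq t\leq t'<E)\,.
\]
\end{alem}

\begin{proof}
Let $D=t\partial$ and $y=Dw+\beta w$. Then $D^2w=-Qw$ by \eqref{ode}. Also, $DQ=4\beta Q$ and $\beta^2-D\beta=\delta Q$. Hence $Dy=\beta y-(1+\delta)Qw$, and
\[
D(Q^{-1/2}y^2)=-2(1+\delta)Q^{1/2}wy\,,\qquad D(Q^{1/2}w^2)=2Q^{1/2}wy\,.
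\]
It follows that $H'=\delta'Q^{1/2}w^2$. Since $0\leq Q^{1/2}w^2\leq H/(1+\delta)$, the derivative of $\log H$ lies between $0$ and the derivative of $\log(1+\delta)$.

The positive function $\delta$ is convex, because $t^{-1}(E-t)^{-3}$ and $t(E-t)^{-3}$ are convex. So it first decreases and then increases. Let $t_0=1/E$. The negative variation of $\log(1+\delta)$ on $[t_0,t']$ is at most $\log(1+\delta(t_0))$, and its positive variation is at most $\log(1+\delta(t'))$. Therefore
\begin{equation}\label{H-comparison}
\frac{H(t_0)}{1+\delta(t_0)}\leq H(t)\leq H(t_0)\,(1+\delta(t'))\,.
\end{equation}

It remains to estimate $H(t_0)$. Let $\epsilon=E^{-2}\leq\frac1{25}$ and $v(s)=(-1)^kw(s/E)$. By \eqref{ode}, $(sv')'+(1-\epsilon s)v=0$. Hence $v(s)=\sum_{j\geq0}(-1)^ja_js^j$, where
\[
a_0=a_1=1\,,\qquad(j+1)^2a_{j+1}=a_j+\epsilon a_{j-1}\quad(j\geq1)\,.
\]
In particular,
\[
a_2=\frac{1+\epsilon}4\,,\qquad a_3=\frac{1+5\epsilon}{36}\,,\qquad a_4<0.003\,.
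\]
For $j\geq1$ we have $a_{j-1}\leq j^2a_j$, and so
\[
(j+1)a_{j+1}\leq\frac{1+\epsilon j^2}{j+1}\,a_j<ja_j\,.
\]
Thus, for $0\leq s\leq1$, the series for $v$ and $v'$ are alternating with nonincreasing terms. This shows that $v>0$ on $[0,1]$, which is the first claim. It also shows that
\begin{gather*}
0.22<\frac{2+\epsilon}9\leq v(1)\leq\frac{2+\epsilon}9+a_4<0.23\,,\\
0.48\leq\frac{1-\epsilon}2\leq-v'(1)\leq\frac{7-\epsilon}{12}<0.584\,.
\end{gather*}
At $t_0$ we have
\[
Q=1-\epsilon\,,\qquad0.239<\beta=\frac{1-2\epsilon}{4(1-\epsilon)}\leq\frac14\,,\qquad
\delta=\frac{1+4\epsilon^2}{16(1-\epsilon)^3}<0.072\,.
\]
Hence $|y(t_0)|=|v'(1)+\beta v(1)|\leq0.584-0.239\cdot0.22<0.532$. Consequently,
\[
H(t_0)\leq\frac{0.532^2}{\sqrt{0.96}}+1.072\cdot0.23^2<0.35\,,\qquad
\frac{H(t_0)}{1+\delta(t_0)}\geq\sqrt{0.96}\cdot0.22^2>0.04\,.
\]
The lemma follows from \eqref{H-comparison}.
\end{proof}

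Fix a nonzero nonnegative function $\chi\in C_c^\infty(\frac12,1)$, and let $\chi_k(t)=\chi(t/k)$.

\begin{alem}\label{lem:bulk}
There are positive constants $c$ and $M_0,M_1,\dots$ such that, for all large $k$,
\[
|w_k^{(j)}(t)|\leq M_jk^{-1/2}\quad(k/2\leq t\leq k,\ j\geq0)\,,\qquad\int_0^\infty\chi_kw_k^2\,dt\geq c\,.
\]
\end{alem}

\begin{proof}
On $[k/2,k]$, both $t$ and $E-t$ are comparable to $k$, while $\beta$ and $\delta$ are bounded uniformly in $k$. So $H$ is comparable to $k(w^2+w'^2)$. By Lemma \ref{lem:H}, $w^2+w'^2$ is therefore comparable to $1/k$ on this interval. By \eqref{ode},
\[
w''=-\frac1t\,w'-\frac{E-t}t\,w\,.
\]
The coefficients and all their derivatives are bounded on $[k/2,k]$, uniformly in $k$. The first claim follows by induction on $j$.

Multiplying \eqref{ode} by $\chi_kw$ and integrating by parts, we get
\[
\int\chi_k\,t\,w'^2\,dt=\int\chi_k\,(E-t)\,w^2\,dt-\int\chi_k'\,t\,ww'\,dt\,.
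\]
The last integral is bounded uniformly in $k$. Hence
\[
\int\chi_kw'^2\,dt\leq6\int\chi_kw^2\,dt+O(1/k)\,.
\]
Since $\int\chi_k(w^2+w'^2)\,dt$ is bounded below by a positive constant, the second claim follows.
\end{proof}

\end{document}
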